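# A short proof of the Barbe–McCormick invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick proved that discrete convolutions of i.i.d. variables in the domain of attraction of a non-Gaussian stable law converge, in the uniform topology, to a convolution with a stable Lévy process. We prove their theorem from one elementary moment bound and Kolmogorov's tightness criterion. The proof needs one hypothesis fewer and works for any row-wise i.i.d. array attracted to any Lévy process. The same bound gives their point process limit.

## 1. Introduction

### The theorem

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F$ in the domain of attraction of a stable law of index $\alpha\in(0,2)$. Thus $P(|X|>x)$ is regularly varying of index $-\alpha$, and $P(X>x)/P(|X|>x)\to p\in[0,1]$. Put $q=1-p$ and $F^{\leftarrow}(u)=\inf\{x:F(x)\ge u\}$. Let $a_n$ be the $(1-1/n)$-quantile of $|X|$, and set
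$$
\mu_n=E\big[X;\ F^{\leftarrow}(1/n)\le X\le F^{\leftarrow}(1-1/n)\big],
\qquad \xi_{nj}=\frac{X_j-\mu_n}{a_n}. \tag{1}
$$
Let $\nu(dx)=\alpha|x|^{-\alpha-1}(p\mathbf 1_{x>0}+q\mathbf 1_{x<0})\,dx$ and $I=(-q^{1/\alpha},p^{1/\alpha})$. Let $L$ be the Lévy process with $Ee^{iuL(t)}=e^{t\psi(u)}$, where
$$
\psi(u)=\int\big(e^{iux}-1-iux\mathbf 1_I(x)\big)\,\nu(dx). \tag{2}
$$

Let $k_n$ be functions on $[0,1]$ that are linearly interpolated between the grid points $0,1/n,\dots,1$. All kernels are extended by zero to the negative half-line. Consider three conditions.

* **(K1)** $k_n\to k$ uniformly on $[0,1]$.
* **(K2)** $k_n(0)=0$.
* **(K3)** There are an even integer $r\ge2$ and constants $C_0,\varepsilon>0$ such that, for all large $n$ and all grid points $s,t$,
$$
\frac1n\sum_{j=1}^n\big|k_n(t-j/n)-k_n(s-j/n)\big|^r\le C_0|t-s|^{1+\varepsilon}.
$$

Condition (K3) is (1.10) of [2]. It is stated there for $|t-s|<1$, and (K1) covers the one remaining pair. Define
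$$
Z_n(t)=\sum_{j=1}^n k_n(t-j/n)\,\xi_{nj},\qquad
\bar Z_n(t)=Z_n\Big(\frac{\lfloor nt\rfloor}{n}\Big),\qquad
Z(t)=\int_0^t k(t-s)\,dL(s).
$$
In the notation of [2], these are $(\mathbb S_n-s_n)/a_n$, $(\overline{\mathbb S}_n-\bar s_n)/a_n$ and $k\star\dot L$.

**Theorem A** (Barbe and McCormick [2, Theorem 1.1]). *With $\xi_{nj}$ and $L$ given by (1) and (2), assume (K1)–(K3). Then $Z_n\Rightarrow Z$ in $C[0,1]$ and $\bar Z_n\Rightarrow Z$ in $D[0,1]$, both with the supremum metric.*

They also assume the integral analogue of (K3) for $k$, their (1.11). We will not need it.

### Previous work

The only proof of Theorem A in this generality that I know is the original one, whose method is developed further in [3]. It splits the sample into a central part and two extreme parts, and it uses two auxiliary limit theorems and sixteen lemmas. The central part satisfies a Gaussian invariance principle. The extreme parts are treated by a representation of order statistics, four successive approximations, laws of the iterated logarithm and the Itô–Nisio theorem. The two extreme parts are then shown to be asymptotically independent, and $q=0$ needs a separate argument.

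Finite-dimensional convergence of weighted sums to stable integrals is classical. See Astrauskas [1] and Kasahara and Maejima [7], and Yu [12] for a recent use of the characteristic function argument.

The difficulty in Theorem A is tightness. Conditions (K2) and (K3) hold for every uniformly $\beta$-Hölder family vanishing at $0$, however small $\beta$ is: take $r>1/\beta$. Two usual shortcuts therefore give only special cases. Summation by parts needs kernels of bounded variation. Kolmogorov's criterion applied to $Z_n$ itself cannot use moments of order above $\alpha$, and so needs $\alpha\beta>1$.

### What is new

We use only the following assumption on the innovations.

* **(A)** For each $n$, the variables $\xi_{n1},\dots,\xi_{nn}$ are i.i.d., and $\sum_j\xi_{nj}\Rightarrow L(1)$ for some Lévy process $L$.

**Theorem 1.** *Under (A) and (K1)–(K3), the process $Z$ has a continuous version, and $Z_n\Rightarrow Z$ and $\bar Z_n\Rightarrow Z$ in the supremum metric.*

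Section 2 proves Theorem 1. Section 3 checks that the centering (1) satisfies (A), which gives Theorem A. Section 4, which is not needed for Theorem A, treats the companion results of [2].

The simplification comes from where the sample is cut. In [2] a growing number of observations lie beyond the truncation level. We truncate so high that, with probability close to one, no observation lies beyond it. There is then no extreme part to analyze. The truncated process needs no limit theorem either, because it is used only for tightness. We distinguish no cases according to $\alpha$, $p$ or $q$.

The ingredients are familiar. Discarding the event that a large jump occurs is a standard localization for Lévy processes. The moment bound is of Rosenthal's type [9], and [2, Lemma 2.2.2] is a bound of the same shape for the central part. We prove ours directly and use no result of [2].

Besides basic facts on weak convergence and characteristic functions, Section 2 uses only **Kolmogorov's criterion** [4, Theorem 12.3]. It says that continuous processes $V_n$ are tight in $C[0,1]$ if $V_n(0)=0$ and $E|V_n(t)-V_n(s)|^r\le C|t-s|^{1+\varepsilon}$ for fixed $r,C,\varepsilon>0$.

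## 2. Proof of Theorem 1

Let $\varphi_n$ be the characteristic function of $\xi_{n1}$, and let $\psi$ be the exponent of $L$. By (A), $\varphi_n^n\to e^\psi$ uniformly on each interval $[-T,T]$. On such an interval, for large $n$, put $\psi_n=\psi+\operatorname{Log}(\varphi_n^ne^{-\psi})$. The continuous function $\varphi_ne^{-\psi_n/n}$ takes values in the $n$th roots of unity and equals $1$ at $0$. Hence
$$
\varphi_n=e^{\psi_n/n},\qquad \psi_n\to\psi\ \text{ uniformly on }[-T,T]. \tag{3}
$$

For $c\in\mathbb R^n$ write $|c|_r=(n^{-1}\sum_j|c_j|^r)^{1/r}$. This norm is nondecreasing in $r\ge1$.

**Lemma.** *Assume (A), and let $0<\eta<1$. There is $M$ such that, for all large $n$, the variables $Y_j=\xi_{nj}\mathbf 1_{|\xi_{nj}|\le M}$ satisfy*
$$
P(Y_j\ne\xi_{nj}\text{ for some }j\le n)\le\eta \tag{4}
$$
*and, for every even $r\ge2$ and every $c\in\mathbb R^n$,*
$$
E\Big(\sum_{j=1}^n c_jY_j\Big)^r\le\big(rM|c|_r\big)^r. \tag{5}
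$$

*Proof.* By (3), $n(\varphi_n-1)\to\psi$ locally uniformly. Since $\psi$ is continuous and $\psi(0)=0$, there is $M$ such that $n|1-\varphi_n(u)|\le\eta/3$ for $|u|\le2/M$ and all large $n$. Dividing the variables by $M$, we may assume $M=1$.

For real $x$,
$$
x^2\wedge1\le 2-\frac{\sin 2x}{x}=\int_0^2(1-\cos ux)\,du,
\qquad
\big|x\mathbf 1_{|x|\le1}-\sin x\big|\le x^2\wedge1 .
$$
Both inequalities are clear for $|x|>1$, and they follow from the sine series for $|x|\le1$. Taking expectations gives
$$
nE(\xi_{n1}^2\wedge1)\le\frac{2\eta}3,\qquad
n|EY_1|\le n|\operatorname{Im}\varphi_n(1)|+\frac{2\eta}3\le\eta .
$$
The first bound implies (4). Since $|Y_1|^m\le\xi_{n1}^2\wedge1$ for $m\ge2$, the two bounds also give
$$
|EY_1^m|\le 1/n\qquad\text{for every integer }m\ge1 .
$$

Expand the left side of (5) as a sum over $(j_1,\dots,j_r)$. Group the terms by the partition of $\{1,\dots,r\}$ that records which indices coincide. By independence, a partition with block sizes $m_1,\dots,m_d$ contributes at most
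$$
\prod_{b=1}^d\Big(|EY_1^{m_b}|\sum_j|c_j|^{m_b}\Big)
\le\prod_{b=1}^d|c|_{m_b}^{m_b}\le|c|_r^r
$$
in absolute value. There are at most $r^r$ partitions. ∎

**Step 1: finite-dimensional distributions.** Fix finitely many times $t_a\in[0,1]$ and reals $\theta_a$. Put
$$
c_n(s)=\sum_a\theta_a\,k_n\big(t_a-\lceil ns\rceil/n\big),\qquad c(s)=\sum_a\theta_a\,k(t_a-s).
$$
By (K1), the functions $c_n$ are uniformly bounded on $[0,1]$, and $c_n(s)\to c(s)$ except possibly at the $t_a$. By (3) and bounded convergence,
$$
Ee^{i\sum_a\theta_aZ_n(t_a)}=\prod_{j=1}^n\varphi_n\big(c_n(j/n)\big)
=\exp\int_0^1\psi_n(c_n(s))\,ds\ \longrightarrow\ \exp\int_0^1\psi(c(s))\,ds .
$$
The limit is $E\exp(i\int_0^1c\,dL)=E\exp(i\sum_a\theta_aZ(t_a))$.

**Step 2: tightness.** We may assume $\varepsilon\le1$, so that $\beta=(1+\varepsilon)/r\le1$. Put $v_n(t)=(k_n(t-j/n))_{j\le n}\in\mathbb R^n$. Condition (K3) says that
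$$
|v_n(t)-v_n(s)|_r\le C|t-s|^\beta \tag{6}
$$
for grid points $s,t$. By (K2), $v_n$ is affine on each closed grid cell. So for $s,t$ in one cell, the left side of (6) is at most $n|t-s|\cdot Cn^{-\beta}\le C|t-s|^\beta$. By the triangle inequality, (6) holds for all $s,t\in[0,1]$ with $3C$ in place of $C$.

Fix $\eta$, take the $Y_j$ of the Lemma, and let $Z_n'(t)=\sum_jk_n(t-j/n)Y_j$. Then $Z_n'(0)=0$, and (5) gives, for large $n$,
$$
E|Z_n'(t)-Z_n'(s)|^r\le(3CrM)^r|t-s|^{1+\varepsilon}.
$$
By Kolmogorov's criterion there is a compact $K\subset C[0,1]$ with $P(Z_n'\notin K)\le\eta$ for large $n$. By (4), $P(Z_n\notin K)\le2\eta$ for large $n$. Since $\eta$ is arbitrary, $(Z_n)$ is tight.

**Conclusion.** By Steps 1 and 2, $Z_n$ converges in $C[0,1]$ to a process with the finite-dimensional distributions of $Z$. In particular, $Z$ has a continuous version. Finally,
$$
\|\bar Z_n-Z_n\|_\infty\le\sup_{|t-s|\le1/n}|Z_n(t)-Z_n(s)|,
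$$
which tends to $0$ in probability by tightness. (Each $\bar Z_n$ takes values in a finite-dimensional space, so it is Borel measurable for the supremum metric.) ∎

## 3. Proof of Theorem A

It remains to check (A) for (1) and (2). This is the one-dimensional stable limit theorem with a different centering constant.

Let $\nu_n=nP(X/a_n\in\cdot)$ and $J=[-1,1]$. By regular variation, $\nu_n\to\nu$ weakly on $\{|x|>\delta\}$ for every $\delta>0$. The classical stable limit theorem (see [8, §7.2]) states that
$$
\frac1{a_n}\sum_{j=1}^nX_j-\int_Jx\,d\nu_n \tag{7}
$$
converges to the law whose exponent is (2) with $J$ in place of $I$.

Put $I_n=a_n^{-1}[F^{\leftarrow}(1/n),F^{\leftarrow}(1-1/n)]$. Then $\sum_j\xi_{nj}$ equals (7) plus $\int x(\mathbf 1_J-\mathbf 1_{I_n})\,d\nu_n$. So it suffices to show that
$$
\int x(\mathbf 1_J-\mathbf 1_{I_n})\,d\nu_n\ \longrightarrow\ \int x(\mathbf 1_J-\mathbf 1_I)\,d\nu. \tag{8}
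$$

The right endpoint of $I_n$ is at most $x$ exactly when $\nu_n(x,\infty)\le1$. This tail tends to $px^{-\alpha}$ for $x>0$ and to $\infty$ for $x<0$. Hence the right endpoint tends to $p^{1/\alpha}$. Likewise the left endpoint tends to $-q^{1/\alpha}$. Since $\nu$ has no atoms, (8) holds for the integrals restricted to $\{|x|>\delta\}$.

By the definition of quantiles, $\nu_n(I_n^c)\le2$. Also $\nu(I^c)\le2$. So for $\delta<1$, the region $\{|x|\le\delta\}$ contributes at most $2\delta$ in absolute value to either side of (8). Letting $\delta\to0$ proves (8), and Theorem A follows from Theorem 1. ∎

## 4. The companion results

By Section 3, the next two statements contain Corollary 1.2 and Theorem 1.3 of [2].

### Kernels that do not vanish at the origin

**Corollary 2.** *Assume (A) and (K1), and suppose that $h_n=(k_n-k_n(0))\mathbf 1_{[0,1]}$ satisfies (K3). Then $Z_n\Rightarrow Z$ and $\bar Z_n\Rightarrow Z$ in the Skorokhod $J_1$ topology, and $Z-k(0)L$ is continuous. If $k(0)=0$, both convergences hold in the supremum metric.*

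In particular, for a non-Gaussian stable $L$, the limit is continuous if and only if $k(0)=0$.

*Proof.* Write $Z_n=k_n(0)L_n+H_n$, where
$$
L_n(t)=\sum_{j\le nt}\xi_{nj},\qquad H_n(t)=\sum_jh_n(t-j/n)\xi_{nj}.
$$
Theorem 1 gives $H_n\Rightarrow H=Z-k(0)L$ in $C[0,1]$. Skorokhod's theorem for random walks ([11]; [6, Theorem 16.14]) states that (A) implies $L_n\Rightarrow L$ in $J_1$. So $(L_n,H_n)$ is tight in $D\times C$.

Step 1 used neither (K2) nor (K3). It applies unchanged to linear combinations of values of $L_n$ and $H_n$, so $(L_n,H_n)\Rightarrow(L,H)$. The map $(a,x,y)\mapsto ax+y$ is continuous from $\mathbb R\times D\times C$ to $D$. Hence $Z_n\Rightarrow Z$.

The difference $\bar Z_n(t)-Z_n(t)=H_n(\lfloor nt\rfloor/n)-H_n(t)$ tends to $0$ uniformly in probability. If $k(0)=0$, so does $Z_n-H_n=k_n(0)L_n$. ∎

### Coefficients that tend to zero

**Theorem 3.** *Assume (A), and let $\nu$ be the Lévy measure of $L$. Suppose $\sum_{l\ge0}|\kappa_l|^r<\infty$ for some $r>0$, and put $U_{nj}=\sum_{l=0}^{j-1}\kappa_l\xi_{n,j-l}$. Let $\Pi$ be a Poisson process of intensity $dt\otimes\nu$ on $S=[0,1]\times(\mathbb R\setminus\{0\})$. Then, for the vague topology on measures on $S$,*
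$$
\sum_{j=1}^n\delta_{(j/n,\,U_{nj})}\ \Rightarrow\ \sum_{(t,x)\in\Pi}\ \sum_{l\ge0}\delta_{(t,\,\kappa_lx)} .
$$

Davis and Resnick [5] proved the analogue for stationary moving averages under a stronger summability condition. As they do, we cut the filter at a fixed lag. The Lemma controls the remainder.

*Proof.* Increasing $r$, we may assume that it is even. It suffices to prove convergence in law of the integrals of each continuous $f\ge0$ with compact support in $S$ [6, Theorem 16.16]. By approximation from above and below, we may take $f$ Lipschitz. Set $f(t,0)=0$, and choose $\delta>0$ so that $f(t,x)=0$ for $|x|\le2\delta$.

Put $g(t,x)=\sum_lf(t,\kappa_lx)$. Since $\kappa_l\to0$, this sum is locally finite. So $g$ is continuous, and it vanishes for small $|x|$.

The compound Poisson exponents $n(\varphi_n-1)$ converge to $\psi$. By [10, Theorem 8.7], $nEh(\xi_{n1})\to\int h\,d\nu$ for every bounded continuous $h$ vanishing near $0$. Hence, for $\lambda>0$,
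$$
\prod_{j=1}^n\Big(1-E\big[1-e^{-\lambda g(j/n,\xi_{nj})}\big]\Big)
\longrightarrow\exp\Big(-\iint(1-e^{-\lambda g})\,dt\,d\nu\Big).
$$
That is, $\sum_jg(j/n,\xi_{nj})\Rightarrow\sum_{(t,x)\in\Pi}g(t,x)$, which is the desired limit. It remains to show that
$$
D_n=\sum_{j=1}^nf(j/n,U_{nj})-\sum_{j=1}^ng(j/n,\xi_{nj})\to0\quad\text{in probability}.
$$
By (4), it suffices to prove this for each $\eta$ with every $\xi_{nj}$ replaced by $Y_j$. We make this replacement and set $Y_j=0$ for $j\le0$.

The functions $f_j=f(j/n,\cdot)$ satisfy
$$
f_j(x)\le C|x|^r,\qquad |f_{j+l}(x)-f_j(x)|\le C|x|^r\,l/n, \tag{9}
$$
$$
|f_j(x+y)-f_j(x)-f_j(y)|\le C\big(|x|^r|y|+|x||y|^r\big). \tag{10}
$$
To see (10), suppose $|y|\le|x|$. The left side vanishes if $|x|\le\delta$, and it is always at most $2\operatorname{Lip}(f)|y|$.

Fix $m$ and put $\tau_m=\sum_{l>m}|\kappa_l|^r$. Below, $C$ does not depend on $j$, $m$ or $n$. Write
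$$
U_{nj}=\sum_{l=0}^m\kappa_lY_{j-l}+R_j,
$$
a sum of $m+2$ independent terms. By (5), any sum of some of these terms has $r$th moment at most $C/n$, and therefore first absolute moment at most $Cn^{-1/r}$. Also by (5), $E|R_j|^r\le C\tau_m/n$. Apply (10) $m+1$ times, bound $f_j(R_j)$ by (9), and sum over $j$. This gives
$$
E\Big|\sum_jf_j(U_{nj})-\sum_{l\le m}\sum_jf_j(\kappa_lY_{j-l})\Big|\le C(m+1)n^{-1/r}+C\tau_m .
$$
By (9) and $E|Y_j|^r\le C/n$, we also have
$$
E\Big|\sum_jf_j(\kappa_lY_{j-l})-\sum_jf_j(\kappa_lY_j)\Big|\le\frac{Cl}n,
\qquad
E\sum_{l>m}\sum_jf_j(\kappa_lY_j)\le C\tau_m .
$$
For the first of these, shift the index by $l$ and bound the $l$ unmatched terms separately. Together the three estimates give $\limsup_nE|D_n|\le C\tau_m$. Now let $m\to\infty$. ∎

### The FARIMA kernels

In [2, Theorem 5.2] the kernels are $k_n(j/n)=ng_j/(g_0+\dots+g_{n-1})$, where $g_{j+1}/g_j=1+(\gamma-1+o(1))/j$ and $\gamma>1$. Their hypotheses can also be checked briefly.

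Fix $0<\beta<\min(1,\gamma-1)$. For large $j$, the sequence $|g_j|j^{-\beta}$ increases and $|g_j-g_{j-1}|\le C|g_j|/j$. So for large $n$,
$$
|g_j-g_{j-1}|\le Cj^{\beta-1}|g_n|n^{-\beta}\qquad(1\le j\le n).
$$
Summing gives $|g_b-g_a|\le C|g_n|\,((b-a)/n)^\beta$ for $0\le a\le b\le n$.

By regular variation and Karamata's theorem, $k_n(t)\to\gamma t^{\gamma-1}$ for $t>0$. In particular $k_n(1)$ is bounded, so the $k_n$ are uniformly $\beta$-Hölder on $[0,1]$ and converge uniformly. Corollary 2 applies with $k(0)=0$.

To work on $[0,T]$ for an integer $T$, use the rows $(\xi_{nj})_{j\le nT}$, the kernels $k_n(T\,\cdot)$ and the Lévy process $L(T\,\cdot)$. The proofs are unchanged when the row lengths run through a subsequence. This gives Theorem 5.2 of [2], and Theorem 3 gives their Theorem 5.3 in the same way.
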